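# The domain of attraction of the circular law via self-normalization

Claude

*Autonomous unpublished manuscript*

**Abstract:** Square random matrices with independent identically distributed entries are studied in order to determine which entry distributions lead to the circular law. A finite variance is known to suffice. We show that the exact condition is that of the domain of attraction of the normal law. For matrices with self-normalized rows, a necessary and sufficient condition is obtained with no a priori assumption of moments, symmetry, density or regular variation. For matrices divided by arbitrary constants, the characterization is proved for all distributions that have a finite moment of some positive order, however small. The converse statements rest on two opposite inequalities for determinants, both obtained by self-normalizing the rows.

## Contents

1. Introduction
2. Main results
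3. Proofs of main results
   - 3.1. Some auxiliary results
   - 3.2. Auxiliary results and proofs of main results

References

## 1. Introduction

The models of this paper are the $n\times n$ random matrix $X_n$ and its self-normalized version $Y_n$, given by

$$X_n(i,j)=\xi_{ij},\qquad Y_n(i,j)=\frac{\xi_{ij}}{\big(\sum_{l=1}^n|\xi_{il}|^2\big)^{1/2}},\qquad 1\le i,j\le n, \tag{1}$$

with $0/0:=0$. For a $k\times k$ matrix $A$, let $\mu_A$ be the empirical distribution of its eigenvalues, and $\nu_A$ that of its singular values $s_1(A)\ge\dots\ge s_k(A)$. Let $\mathcal C_r$ be the uniform distribution on the disc $\{|z|\le r\}$. The measure $\mathcal C_1$ is the circular law.

We work with the following conditions:

**(A)** $\xi,\xi_{ij}$, $i,j\ge1$, are independent identically distributed (i.i.d.) complex random variables that are not almost surely constant,

**(B)** the function $\ell(y)=E|\xi|^2\mathbf 1\{|\xi|\le y\}$ varies slowly at infinity,

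**(C)** $E|\xi|^\delta<\infty$ for some $\delta>0$.

Condition **(A)** is in force throughout.

**Remark 1.** For real $\xi$, **(B)** says that $\xi$ is in the domain of attraction of the normal law (DAN). Put

$$G(y)=P(|\xi|>y),\qquad K(y)=\ell(y)/y^2,\qquad h(y)=G(y)+K(y)=E\min(|\xi|^2/y^2,1). \tag{2}$$

Then **(B)** is equivalent to $G(y)/h(y)\to0$, and it implies **(C)** with $\delta=1$ (cf. Feller (1971)). For large $n$, define $a_n$ by $nh(a_n)=1$. Also put

$$\sigma^2=\begin{cases}\operatorname{Var}\xi/E|\xi|^2, & \text{if } E|\xi|^2<\infty,\\ 1, & \text{if } E|\xi|^2=\infty.\end{cases} \tag{3}$$

After the work of Girko (1984), Bai (1997), Götze and Tikhomirov (2010) and Pan and Zhou (2010), it was proved by Tao and Vu (2010) that $\mu_{X_n/\sqrt n}\to\mathcal C_1$ whenever $\xi$ has mean zero and variance one. Bordenave, Caputo and Chafaï (2011) found different limits for tails that vary regularly with an index in $(0,2)$. These results leave open the domain of attraction problem: for which $\xi$ does some normalization of $X_n$ obey the circular law? For sums, the corresponding question was answered by Feller, Khinchin and Lévy, and for self-normalized sums by Giné, Götze and Mason (1997).

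Theorem 2 below answers the question for $Y_n$ in full, and Theorem 3 answers it for $X_n$ under **(C)**.

The guiding idea is taken from Martsynyuk (2007). In error-in-variables regression, she replaced a finite variance by DAN, and showed that DAN is also necessary once the statistics are self-normalized. Her proof studies averages with the self-normalized weights $U_i^2/\sum_jU_j^2$, which are uniformly negligible exactly under DAN. Averages with such weights also govern the ratios of successive determinants of a random matrix. We apply Jensen's inequality to them in two opposite directions (Lemmas 6 and 9). For a circular limit, the two resulting bounds are compatible only if the weights are negligible.

## 2. Main results

All convergences of measures are weak convergences, as $n\to\infty$.

**Theorem 1.** *If* **(B)** *holds, then $\mu_{X_n/a_n}\to\mathcal C_\sigma$ and $\mu_{Y_n}\to\mathcal C_\sigma$ in probability.*

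**Theorem 2.** *The following statements are equivalent:*

(a) *$\mu_{Y_n}\to\mathcal C_1$ in probability;*

(b) *$E\mu_{Y_n}\to\mathcal C_1$;*

(c) **(B)** *holds, and either $E|\xi|^2=\infty$ or $E\xi=0$.*

**Theorem 3.** *Under* **(C)**, *the following statements are equivalent:*

(a) *$\mu_{X_n/b_n}\to\mathcal C_1$ in probability for some constants $b_n>0$;*

(b) *$E\mu_{X_n/b_n}\to\mathcal C_1$ for some constants $b_n>0$;*

(c) **(B)** *holds.*

*The constants then satisfy $b_n/a_n\to\sigma$.*

**Corollary 1.** *Under* **(C)**, *$\mu_{X_n/\sqrt n}\to\mathcal C_1$ in probability if and only if $\operatorname{Var}\xi=1$.*

**Remark 2.** To our knowledge, the converse parts of Theorems 2 and 3 are new, and they are the main contribution of this paper. The closest earlier results that we know of are the following.

- For the Hermitian matrices $Y_nY_n^*$ and their rectangular analogues, the Marchenko–Pastur law under DAN is due to Bai and Zhou (2008). Heavy-tailed limits were found by Heiny and Yao (2022), and necessary and sufficient conditions were given by Dong and Yao (2025). These concern singular values, which do not determine $\mu_{Y_n}$.
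- Non-Hermitian matrices with normalized rows are studied in Bordenave, Caputo and Chafaï (2012) and, for heavy tails, in Heiny and Louvaris (2026).
- For sparse matrices, Rudelson and Tikhomirov (2019) proved the circular law when the mean number of nonzero entries in a row tends to infinity. Sah, Sahasrabudhe and Sawhney (2023) treated Bernoulli matrices for which this number is constant.

Theorem 1 follows the established Hermitization method, and we claim no priority for special cases of it.

**Remark 3.** If $P(|\xi|>y)\sim y^{-2}$, then the variance is infinite and the circular law holds for $X_n/\sqrt{n\log n}$. As with the self-normalized statistics of Martsynyuk (2007), the unknown function $\ell$ is not needed in order to form $Y_n$.

**Remark 4.** We have not removed **(C)** from the converse part of Theorem 3. It is used in Lemmas 4 and 7. Theorem 2 needs no such condition, because its converse uses only an upper bound for determinants.

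## 3. Proofs of main results

### 3.1. Some auxiliary results

The letters $c,C$ denote positive constants that may change from line to line. The symbol $\oint_\rho$ denotes the average over the circle $|z|=\rho$. For a $k\times k$ matrix $A$, put

$$U_A(z)=\frac1k\log|\det(A-z)|=\int\log s\,d\nu_{A-z}(s),\qquad \overline U_A(\rho)=\oint_\rho U_A=\int\log\max(|w|,\rho)\,d\mu_A(w).$$

The last equality is Jensen's formula. Since $\oint_\rho(\log|z-w|-\log^+|w|)^2$ is bounded in $w$, we also have

$$\oint_\rho\Big(U_A(z)-\int\log^+|w|\,d\mu_A(w)\Big)^2\le C_\rho. \tag{4}$$

For $\mathcal C_r$, the analogue of both $U_A(z)$, $|z|=\rho$, and $\overline U_A(\rho)$ is

$$L_r(\rho)=\begin{cases}\log r-\frac12+\dfrac{\rho^2}{2r^2}, & \rho<r,\\[1mm] \log\rho, & \rho\ge r.\end{cases} \tag{5}$$

**Lemma 1.** *Let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$, and $N_n=(\sum_{i\le n}|\xi_i|^2)^{1/2}$.*

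(a) **(B)** *holds if and only if $\max_{i\le n}|\xi_i|/N_n\to0$ in probability.*

(b) *Under* **(B)**, *$nG(\varepsilon a_n)\to0$ and $n\ell(\varepsilon a_n)/a_n^2\to1$ for every $\varepsilon>0$. Moreover, $N_n/a_n\to1$ in probability and $EN_n\le Ca_n$.*

(c) *If $E|\xi|^2=\infty$, then $E|\xi|\mathbf 1\{|\xi|\le y\}=o(\sqrt{\ell(y)})$ as $y\to\infty$, and $\sum_{i\le n}|\xi_i|/(\sqrt nN_n)\to0$ in probability.*

*Proof.* Part (a) is due to O'Brien (1980). Part (b) is classical (cf. Feller (1971), and Lemma 2 of Martsynyuk (2007)). Its last bound follows from Karamata's theorem and the inequality

$$EN_n\le\sqrt{n\ell(a_n)}+nE|\xi|\mathbf 1\{|\xi|>a_n\}.$$

For (c), split at a fixed level $M$ and use the Cauchy–Schwarz inequality. This bounds the first quantity by $M+\sqrt{G(M)\ell(y)}$, and the second by $M\sqrt n/N_n+\sqrt{G(M)}+o_P(1)$. Since $\ell(y)\to\infty$ and $N_n^2/n\to\infty$ almost surely, it remains to let $M\to\infty$. $\square$

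The next two lemmas collect known facts; see Bai and Silverstein (2010), Appendix A, and Bordenave and Chafaï (2012), Section 4.

**Lemma 2.** *Let $A,A'$ be $k\times k$ matrices.*

(a) *The distribution functions of $\nu_A$ and $\nu_{A'}$ differ by at most $\operatorname{rank}(A-A')/k$.*

(b) *We have $s_{i+j-1}(A+A')\le s_i(A)+s_j(A')$ and $\sum_i(s_i(A)-s_i(A'))^2\le\|A-A'\|_{HS}^2$.*

(c) *We have $\int|w|^2d\mu_A\le\|A\|_{HS}^2/k$, and $\sum_is_i(A)$ is at most the sum of the norms of the rows of $A$.*

(d) *If $A$ is random with independent rows and $f$ is continuous on $[0,\infty]$, then $\int f\,d\nu_A-E\int f\,d\nu_A\to0$ in probability as $k\to\infty$.*

**Lemma 3.** (a) (Hermitization.) *Suppose that, for almost every $z$, both $\nu_{A_n-z}\to\nu_z$ in probability and $\log$ is uniformly integrable for $(\nu_{A_n-z})$ in probability. If $\int\log s\,d\nu_z=L_r(|z|)$ almost everywhere, then $\mu_{A_n}\to\mathcal C_r$ in probability.*

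(b) *Let $\Gamma_n$ have i.i.d. entries from a fixed complex distribution with mean zero and variance $r^2$. Then $\nu_{\Gamma_n/\sqrt n-z}$ converges to a measure $\nu_z$ that depends only on $r$ and $z$, and $\int\log s\,d\nu_z=L_r(|z|)$ almost everywhere.*

### 3.2. Auxiliary results and proofs of main results

Call a sequence of pairs $(n,a)$, with $n\to\infty$, *regular* if there are $c_0>0$ and $\alpha\in(0,1]$ such that

$$c_0\le nh(a)\le1\qquad\text{and}\qquad h(y)\ge c_0(a/y)^\alpha h(a),\quad 1\le y\le a. \tag{6}$$

Then $c\sqrt n\le a\le Cn^{1/\alpha}$. Under **(B)**, $h$ varies regularly with index $-2$, so $(n,a_n)$ is regular by Potter's bounds. For $n/2\le k\le n$ and $T\in[1,\infty]$, put

$$A_k^T=\big(\xi_{ij}\mathbf 1\{|\xi_{ij}|\le Ta\}/a\big)_{i,j\le k}.$$

In Lemmas 4 and 5, $A$ is one of two matrices:

- $A_k^T$, along a regular sequence and under **(C)**;
- $Y_n$, under **(B)**, with $k=n$, $a=a_n$ and $T=\infty$.

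In both cases $A=\Delta^{-1}X'$. Here $X'=aA_k^T$ has rows $\zeta_1,\dots,\zeta_k$, and $\Delta$ is diagonal, with $\Delta_i=a$ or $\Delta_i=\|\zeta_i\|$, respectively. Zero rows occur with probability $o(1)$.

The next proof follows the scheme of Rudelson and Vershynin (2008). The dependence of $\Delta_i$ on $\zeta_i$ is removed by the decoupling device of Costello, Tao and Vu (2006).

**Lemma 4.** *For each fixed $z$, there is $C$ such that $P(s_k(A-z)\le n^{-C})\to0$.*

*Proof.* Put $M=X'-z\Delta$. By **(C)**, there is a power $S\ge n$ of $n$ such that

$$\|X'\|+(1+|z|)\|\Delta\|\le S \tag{7}$$

with probability tending to one. It suffices to prove that $s_k(M)>S^{-11}$ with probability tending to one. Let $\tau=S^{-3}$ and $m=\lfloor n/\log^2n\rfloor$. Call a unit vector *spread* if at least $m$ of its coordinates have modulus at least $\tau$.

The support of $\xi$ contains two distinct points. Hence, for an entry $\xi'$ of $X'$ and $x\ne0$, the real or the imaginary part of $x\xi'$ gives mass at most $1-c$ to every interval of length $c|x|$. The Kolmogorov–Rogozin inequality (cf. Petrov (1995)) then gives

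$$\sup_wP\Big(\Big|\sum_jx_j\xi_j'-w\Big|\le c\tau\Big)\le C/\sqrt{m'}, \tag{8}$$

whenever $m'$ of the $x_j$ have modulus at least $\tau$.

Fix a unit vector $x$ with at most $m$ nonzero coordinates. The coordinates of $Mx$ outside the support of $x$ do not involve $\Delta$. They are independent, and each exceeds $c/\sqrt n$ in modulus with probability at least $c$. So at least two of them do, with probability at least $1-e^{-cn}$. The same holds for $x^*M$.

The set of such $x$ has a $\tau$-net of size at most $\binom km(3/\tau)^{2m}=e^{o(n)}$. Every non-spread unit vector is within $3\sqrt n\,\tau$ of this net. Therefore, with probability tending to one, (7) holds and, for every non-spread unit $x$, each of $Mx$ and $x^*M$ has two coordinates of modulus at least $c/(2\sqrt n)$. We work on this event.

For each $i$, choose a unit vector $v^{(i)}$ that is a function of the rows $M_l$, $l\ne i$, and satisfies $M_lv^{(i)}=0$ for these rows. It is spread, because $Mv^{(i)}$ has at most one nonzero coordinate. If $\|x^*M\|\le S^{-11}$ for a unit vector $x$, then $x$ is spread too, and

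$$|x_i|\,|M_iv^{(i)}|=|x^*Mv^{(i)}|\le S^{-11}.$$

Hence $|M_iv^{(i)}|\le S^{-8}$ for at least $m$ indices $i$. Writing $v=v^{(i)}$ and using (7), for these indices we get

$$|F(\zeta_i)|\le S^{-7},\qquad\text{where } F(\zeta_i)=(\zeta_iv)^2-z^2v_i^2\Delta_i^2.$$

We now estimate the probability of this inequality for a fixed spread $v$. Split the coordinates into two groups, each containing at least $\lfloor m/2\rfloor$ indices with $|v_j|\ge\tau$. Write $\zeta_iv=u_1+u_2$ accordingly, and let $u_1',u_2'$ come from independent copies of the two groups. Since $\Delta_i^2$ is a sum of functions of single coordinates, the mixed second difference of $F$ equals $2(u_1-u_1')(u_2-u_2')$. Two applications of the Cauchy–Schwarz inequality, followed by (8), give

$$P(|F|\le S^{-7})^4\le P\big(|u_1-u_1'||u_2-u_2'|\le2S^{-7}\big)\le C/\sqrt m.$$

By Markov's inequality for the number of such indices,

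$$P(s_k(M)\le S^{-11})\le o(1)+Cnm^{-9/8}\to0.\qquad\square$$

The use of distances in the next lemma is adapted from Tao and Vu (2010).

**Lemma 5.** *There are positive constants $y_0,\lambda_0,\gamma,C$, not depending on $z$, $T$ or $k$, with the following properties.*

(a) *If $y_0/a\le\lambda\le\lambda_0$ and $H\subset\mathbb C^k$ is a subspace of codimension at least $n\lambda^{\alpha/4}$, then $P(\operatorname{dist}(\zeta_1,H)\le\lambda a)\le C\lambda$.*

(b) *For all $\eta>0$, $E\nu_{A-z}[0,\eta]\le C(\eta^\gamma+n^{-\gamma})$.*

(c) *For fixed $z$ and $\varepsilon>0$, $\lim_{\eta\to0}\limsup_nP\big(\int\log^+(\eta/s)\,d\nu_{A-z}>\varepsilon\big)=0$.*

*Proof.* (a) Choose $y_0\ge1$ so that $G(y)\le1/4$ and $\operatorname{Var}(\xi\mid|\xi|\le y)\ge c\ell(y)>0$ for $y\ge y_0$. This is possible by Lemma 1(c). Let $\Pi$ be the orthogonal projection onto $H^\perp$, and let $d$ be its rank.

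Fix $y\in[y_0,a]$ and put $J=\{j:|\xi_{1j}|>y\}$. By Chernoff's bound, $\sum_{j\in J}\Pi_{jj}\le d/2$ outside an event of probability $e^{-cd}$. Condition on such a $J$ and on the entries indexed by it. Then $f=\operatorname{dist}(\zeta_1,H)$ is a convex 1-Lipschitz function of independent variables bounded by $y$, and $Ef^2\ge cd\ell(y)$. The inequality of Talagrand (1995) states that

$$P(|f-\operatorname{med}f|\ge u)\le4e^{-cu^2/y^2}.$$

In particular, $\operatorname{med}f\ge c\sqrt{d\ell(y)}-Cy$. It follows that, unconditionally,

$$P(\operatorname{dist}(\zeta_1,H)\le y)\le Ce^{-cdK(y)}. \tag{9}$$

(The bound is trivial when $dK(y)$ is below a constant.) Next, differentiating (2) gives

$$h(y)-h(y')=2\int_y^{y'}K(u)\,\frac{du}u. \tag{10}$$

By (6) and (10), if $\lambda_0$ is small, then some $y\in[\lambda a,a]$ satisfies $nK(y)\ge\lambda^{-\alpha/2}$. For this $y$, the right side of (9) is at most $C\exp(-c\lambda^{-\alpha/4})\le C\lambda$.

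(b) Take $\lambda$ as in (a), $\eta=\lambda^3$ and $d=\lceil n\lambda^{\alpha/4}\rceil$. Let $B$ consist of the first $k-d$ rows of $A-z$, and let $d_i$ be the distance of its $i$th row from the span of its other rows. Apply (a) to that span enlarged by the coordinate vector $e_i$. By Lemma 1(b), $P(\Delta_i>a/\lambda)\le C\lambda$. Hence $P(d_i\le\lambda^2)\le C\lambda$.

Since $(BB^*+\eta^2)^{-1}_{ii}\le(d_i^2+\eta^2)^{-1}$, the expected number of singular values of $B$ in $[0,\eta]$ is at most

$$2\eta^2E\operatorname{tr}(BB^*+\eta^2)^{-1}\le Cn\lambda.$$

Restoring the $d$ rows adds at most $d$ to this number. This proves (b), with $\gamma=\alpha/12$, for $(y_0/a)^3\le\eta\le\lambda_0^3$. Smaller $\eta$ are covered by monotonicity and $a\ge c\sqrt n$, and larger $\eta$ are trivial.

(c) On the event $s_k(A-z)>n^{-C}$ of Lemma 4, the integral equals $\int_{n^{-C}}^\eta\nu_{A-z}[0,u]\,du/u$. By (b), this has expectation at most $C\eta^\gamma+o(1)$. $\square$

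*Proof of Theorem 1.* By Lemma 1(b), we can choose $\varepsilon_n\to0$ such that $nG(\varepsilon_na_n)\to0$ and $n\ell(\varepsilon_na_n)/a_n^2\to1$. Truncate the entries of $X_n/a_n$ at $\varepsilon_n$ and center them. This is a perturbation of rank $o_P(n)$. By Lemma 1(c), the new entries $x$ satisfy $|x|\le2\varepsilon_n$ and $nE|x|^2\to\sigma^2$.

We replace them, one at a time, by Gaussian entries with the same real $2\times2$ covariance matrix (cf. Chatterjee (2006)). Consider the normalized trace of the resolvent, at a fixed nonreal point, of

$$\begin{pmatrix}0&A-z\\(A-z)^*&0\end{pmatrix}.$$

Its third derivatives in the real and imaginary parts of one entry are $O(1/n)$. Its expectation therefore changes by $O(\varepsilon_n+n^{-1/2})$ in total. Along subsequences, $n$ times the covariance matrix converges. Lemmas 2 and 3(b) then give $\nu_{X_n/a_n-z}\to\nu_z$ in probability, where $\nu_z$ corresponds to $r=\sigma$.

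The $i$th rows of $Y_n$ and $X_n/a_n$ differ in norm by at most $|1-\|\zeta_i\|/a_n|$, which tends to zero in probability. By Lemma 2(a),(b), $\nu_{Y_n-z}\to\nu_z$ in probability as well.

For both matrices, $E\int s\,d\nu_{A-z}$ is bounded, by Lemmas 1(b) and 2(c). Together with Lemma 5(c), this gives the uniform integrability of $\log$. Lemma 3(a) completes the proof. $\square$

The following upper bound shows that non-negligible self-normalized weights make a determinant exponentially smaller.

**Lemma 6.** *Let $A$ be $k\times k$, with i.i.d. rows distributed as a vector $R$ with exchangeable coordinates and $E\|R\|^2<\infty$. Put $y=R/\|R\|$. Suppose that, along a sequence $k\to\infty$, $\|y\|_1/\sqrt k\to0$ in probability and*

$$P(\|y\|_\infty\ge\varepsilon,\ \|R\|\ge1)\ge\varepsilon. \tag{11}$$

*Then there is $g>0$, depending only on $\varepsilon$, such that, for each $0<\rho\le\varepsilon^2/9$,*

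$$2E\overline U_A(\rho)\le2E\log(\|R\|+\sqrt\rho)+\int_0^1\log(u+3\sqrt\rho)\,du-g+o(1). \tag{12}$$

*Proof.* Fix $z$ with $|z|=\rho$. All estimates below are uniform in $z$. Denote the rows by $R_i$ and their self-normalized versions by $y_i$. For $0\le l<k$, let $\Pi_l$ be an orthogonal projection of rank $k-l$ that is a function of the first $l$ rows of $A-z$ and annihilates them. Put $w_l=\|y_{l+1}\Pi_l\|^2\in[0,1]$. The base-times-height formula gives

$$|\det(A-z)|^2\le\prod_{l=0}^{k-1}\big(\|R_{l+1}\|\sqrt{w_l}+\rho\big)^2\le\prod_{l=0}^{k-1}(\|R_{l+1}\|+\sqrt\rho)^2(w_l+3\sqrt\rho). \tag{13}$$

By exchangeability, the matrix $Ey^*y$ has the eigenvalue $E|\sum_jy(j)|^2/k=o(1)$ on the constant vector. Its other eigenvalues are equal to one another, and hence are at most $1/(k-1)$. So $Ew_l\le1-l/k+o(1)$, uniformly in $l$. The second derivative of $\log(w+3\sqrt\rho)$ is at most $-1/4$ on $[0,1]$. Taylor's formula therefore gives

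$$E\log(w_l+3\sqrt\rho)\le\log(1-l/k+3\sqrt\rho)-\tfrac18E(w_l-1+l/k)^2+o(1). \tag{14}$$

Put $\theta=\varepsilon^4/64$. We claim that, for large $k$,

$$P(w_l\le1-\theta)\ge\frac\varepsilon2\big(1-e^{-\varepsilon\theta/8}\big),\qquad l\ge\theta k/4. \tag{15}$$

Choose $\delta_k\to0$ slowly. With probability at least $\varepsilon/2$, the vector $x=y_{l+1}$ has $\|x\|_1\le\delta_k\sqrt k$ and a coordinate $j$ with $|x(j)|\ge\varepsilon$. Condition on such an $x$.

For each $i\le l$, the event $\{|y_i(j)|\ge\varepsilon,\ \|R_i\|\ge1\}$ has probability at least $\varepsilon/k$, by (11) and exchangeability. Given this event, the other coordinates of $y_i$ are still exchangeable. The eigenvalue argument above bounds the conditional second moment of $\sum_{j'\ne j}x(j')\overline{y_i(j')}$ by

$$\frac1{k-2}+\frac{\|x\|_1^2}{k-1}=o(1).$$

Thus, with probability at least $\varepsilon/(2k)$, we have $|\langle x,y_i\rangle|\ge\varepsilon^2/2$ and $\|R_i\|\ge1$. These events are independent over $i\le l$.

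If one of them occurs, then $v=y_i-ze_i/\|R_i\|$ satisfies $v\Pi_l=0$, $\|v\|\le2$ and $|\langle x,v\rangle|\ge\varepsilon^2/4$. Hence $1-w_l\ge\theta$, which proves (15).

For $\theta k/4\le l\le\theta k/2$, (15) bounds $E(w_l-1+l/k)^2$ below by a positive constant depending only on $\varepsilon$. Summing (14) over $l$, using (13), and averaging over $z$, we obtain (12). $\square$

*Proof of Theorem 2.* Theorem 1 shows that (c) implies (a), and (a) implies (b). Assume (b), and suppose that **(B)** fails. Then $E|\xi|^2=\infty$. By Lemma 1(a),(c), Lemma 6 applies to $Y_n$ along a subsequence.

The function $\log\max(|w|,\rho)$ is continuous and bounded below. So (b) gives

$$\liminf_n2E\overline U_{Y_n}(\rho)\ge2L_1(\rho)\ge-1.$$

The rows of $Y_n$ have norm at most one. Letting $\rho\to0$ in (12), we get $-1\le-1-g$, a contradiction. Thus **(B)** holds. Theorem 1 then forces $\sigma=1$, which is the rest of (c). $\square$

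For Theorem 3, we first find scales that violate **(B)** and at which Lemma 5 still applies. The selection is in the spirit of Pólya peaks.

**Lemma 7.** *If* **(C)** *holds and* **(B)** *fails, then there is a regular sequence $(n,a)$ with $nh(a)\le1/8$ and $\liminf nG(a)>0$.*

*Proof.* Let $\alpha=\min(\delta,1)/2$. The function $\psi(y)=y^\alpha h(y)$ is continuous and positive, and it tends to zero. The set

$$\mathcal R=\Big\{y\ge1:\psi(y)=\min_{[1,y]}\psi\Big\}$$

is therefore closed and unbounded. Its points $a$ satisfy the second condition in (6).

If $\mathcal R$ contains a half-line, Remark 1 provides $a\to\infty$ in $\mathcal R$ with $G(a)\ge ch(a)$. Otherwise, let $a\to\infty$ run through left endpoints of the intervals complementary to $\mathcal R$. Immediately to the right of such a point, $\psi>\psi(a)$. By (10) and the right continuity of $K$, we get $\alpha-2K(a)/h(a)\ge0$. Hence $G(a)\ge h(a)/2$.

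In both cases take $n=\lfloor1/(8h(a))\rfloor$. $\square$

Until the end of the proof of Theorem 3, assume that **(C)** and statement (b) of that theorem hold, while **(B)** fails. In particular, $E|\xi|^2=\infty$.

Take the sequence of Lemma 7. Let $t$ range over the rationals in $[1/2,1]$, and put $k=\lceil tn\rceil$. By a diagonal argument and Lemma 2, we pass to a subsequence along which the following hold for all $t$, all $T\in\mathbb N\cup\{\infty\}$ and all $z$:

- $b_k/a\to r_t\in[0,\infty]$;
- $nG(ua)\to p(u)$ for $u\in\mathbb N$, where $p(1)>0$;
- $\nu_{A_k^T-z}\to\nu^T_{t,z}$ in probability, as measures on $[0,\infty]$;
- for $T<\infty$, the squared norm of a row of $A_k^T$ converges in distribution to a variable $V_t^T$.

Convergence for all $z$ follows from convergence on a countable dense set, since singular values are 1-Lipschitz in $z$. The squared row norms have expectation at most $T^2$. Lemma 5 gives

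$$\nu^T_{t,z}[0,u)\le Cu^\gamma,\qquad P(V_t^T<u)\le C\sqrt u. \tag{16}$$

Define

$$\Lambda_t^T(\rho)=\oint_\rho\int\log s\,d\nu^T_{t,z}(s)\in[-C,\infty],\qquad m_t=\lim_{T\to\infty}E\log V_t^T\in(-\infty,\infty].$$

The limit exists because $E\log V_t^T$ is nondecreasing in $T$. It is also nondecreasing in $t$.

For $T<\infty$, Lemma 5(c) and the second moment bound give $U_{A_k^T}(z)\to\int\log s\,d\nu_{t,z}^T$ in probability. By (4) and Lemma 2(c), these variables are bounded in $L^2$, jointly over the sample space and the circle. Therefore

$$\Lambda_t^T(\rho)=\lim_nE\overline U_{A_k^T}(\rho)\ge\log\rho,\qquad T<\infty. \tag{17}$$

**Lemma 8.** *We have $p(T)\to0$ as $T\to\infty$. For every $t$, $0<r_t<\infty$ and*

$$\lim_{T\to\infty}\Lambda_t^T(\rho)=L_{r_t}(\rho),\qquad\rho>0.$$

*Proof.* We drop the index $t$, and also the index $T$ when $T=\infty$. Thus $A=X_k/a$.

*Step 1: differences of potentials.* Let $q_z$ be the nondecreasing quantile function of $\nu_z$. We have $q_{z'}\le q_z+|z-z'|$. Put

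$$W(z',z)=\int_0^1\log\frac{q_{z'}(v)}{q_z(v)}\,dv,$$

where the ratio is read as one when both terms are infinite. The integral converges by (16).

We claim that $U_A(z')-U_A(z)\to W(z',z)$ in probability. To see this, clip the singular values to $[1/M,M]$. The clipped expression converges. The error from the lower clipping is controlled by Lemma 5(c), and the error from the upper clipping is at most $|z-z'|/M$. Letting $M\to\infty$ proves the claim.

Take $z'=\rho'z/\rho$, where $|z|=\rho<\rho'$. By (4), we may average over $z$ and take expectations. The difference $\overline U_A(\rho')-\overline U_A(\rho)$ is the $\mu_A$-integral of a continuous function with compact support. Statement (b) thus gives

$$\oint_\rho W(z',z)=\begin{cases}L_r(\rho')-L_r(\rho), & r<\infty,\\ 0, & r=\infty,\end{cases} \tag{18}$$

with $L_0(\rho)=\log\rho$.

*Step 2: $r<\infty$.* Compare $A$ with $A_k^1$. Lemma 2(a) and Markov's inequality give

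$$E\nu_A(1,\infty)\le kG(a)+kK(a)\le1/8.$$

By Lemma 2(b), $q_{z'}(v)\ge\rho'-1$ for $v>1/8$, and $q_z(v)\le1+\rho$ for $v<7/8$. If $\rho'\ge2$, then also $q_z\le3q_{z'}$ for $v\ge7/8$. Using (16) on $v\le1/8$, we obtain

$$W(z',z)\ge\tfrac34\log(\rho'-1)-C_\rho.$$

For large $\rho'$, this rules out the second case of (18).

*Step 3: logarithmic integrability.* We have $W(z',z)\le\int\log(1+\rho'/s)\,d\nu_z$. For $\rho'\ge r$, (18) therefore gives

$$-L_r(\rho)\le\oint_\rho\int\log\Big(\frac1{\rho'}+\frac1s\Big)d\nu_z(s).$$

Letting $\rho'\to\infty$, monotone convergence and (16) yield

$$-C\le\Lambda(\rho)\le L_r(\rho). \tag{19}$$

Letting $\rho\to0$ shows that $r>0$. Also, (19) implies $\int\log^+s\,d\nu_0<\infty$. In particular, $\nu_0$ has no mass at infinity.

*Step 4: large entries.* Fix $u\in\mathbb N$, $u\ge3$. Call a position $(i,j)$ *isolated* if all of the following hold:

- $|A(i,j)|>u$;
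- all other entries in row $i$ and in column $j$ have modulus at most one;
- the other entries in row $i$ have squared moduli summing to at most one.

A given position is isolated with probability at least

$$G(ua)\big(1-2kG(a)-kK(a)\big)\ge\tfrac34G(ua). \tag{20}$$

Suppose that there are $N$ isolated positions. They lie in distinct rows and columns. After a permutation, the corresponding $N\times N$ submatrix is a diagonal matrix with entries of modulus above $u$, plus a matrix of squared Hilbert–Schmidt norm at most $N$. The latter has at most $N/4$ singular values above 2. Hence the submatrix, and so also $A$, has at least $3N/4$ singular values that are at least $u-2$. Taking expectations and limits, we get

$$p(u)\le4\nu_0[u-2,\infty].$$

By Step 3, $p(T)\log T\to0$.

*Step 5: removing the truncation.* By Lemma 2(a), the distribution functions of $\nu_z^T$ and $\nu_z$ differ by at most $p(T)$. Moreover, $\int s^2d\nu_z^T\le C_\rho T^2$ for $|z|=\rho$. Integration by parts and (16) bound $|\Lambda^T(\rho)-\Lambda(\rho)|$ by

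$$\int_0^1\min(Cu^\gamma,p(T))\frac{du}u+p(T)\log T^2+\int_{T^2}^\infty\Big(\nu_0[u-\rho,\infty)+\frac{C_\rho T^2}{u^2}\Big)\frac{du}u.$$

This tends to zero as $T\to\infty$. By (17), it follows that $\Lambda(\rho')\ge\log\rho'$. The left side of (18) now equals $\Lambda(\rho')-\Lambda(\rho)$. Taking $\rho'>\max(r,\rho)$ gives $\Lambda(\rho)\ge L_r(\rho)$. Together with (19), this completes the proof. $\square$

We next bound the radius from below. The proof adds one row and one column at a time, as in the cavity method.

**Lemma 9.** *If $t<t'$, then $m_t\le2\log\max(r_t,r_{t'})$.*

*Proof.* Fix $T<\infty$, $z$ and $\eta>0$. In this proof $k$ runs from $\lceil tn\rceil$ to $\lceil t'n\rceil$. Put

$$B_k=A_k^T-z,\qquad Z_k=\det(B_k^*B_k+\eta^2),\qquad Q_k=\eta^2(B_k^*B_k+\eta^2)^{-1}.$$

Thus $0<Q_k\le I$. By permutation invariance, the diagonal entries of $Q_k$ all have the same distribution. Put $\varphi_k=E\log Q_k(1,1)$. Since $Q_k(1,1)\ge\eta^2/(\eta^2+\|B_ke_1\|^2)$, the numbers $\varphi_k$ are bounded uniformly in $n$ and $k$.

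Let $R$ consist of the first $k$ entries of the last row of $B_{k+1}$. It is independent of $Q_k$. The leading $k\times k$ block of $B_{k+1}^*B_{k+1}+\eta^2$ is $B_k^*B_k+\eta^2+R^*R$. Computing its determinant by the rank-one formula and by Cramer's rule gives

$$\frac{Z_{k+1}}{Z_k}=\frac{\eta^2+RQ_kR^*}{Q_{k+1}(k+1,k+1)}. \tag{21}$$

Let $Q^\circ$ be $Q_k$ with its diagonal removed, so that $\|Q^\circ\|\le1$. Write $R=R^0+ER$. Lemma 1(c) gives $\|ER\|\to0$. Also $E\|R^0\|^2\le T^2$ and

$$E|R^0Q^\circ R^{0*}|^2\le2(T^2/n)^2E\|Q^\circ\|_{HS}^2\le2T^4/n.$$

Hence $E|RQ^\circ R^*|\to0$. The function $\log(\eta^2+\cdot)$ is Lipschitz on $[0,\infty)$. So, uniformly in $k$,

$$E\log(\eta^2+RQ_kR^*)=E\log\Big(\eta^2+\sum_j|R(j)|^2Q_k(j,j)\Big)+o(1). \tag{22}$$

Introduce the self-normalized weights

$$\omega_j=\frac{|R(j)|^2+\eta^2/k}{\|R\|^2+\eta^2}.$$

They sum to one and are independent of $Q_k$. Since $Q_k(j,j)\le1$, Jensen's inequality bounds the logarithm on the right of (22) below by

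$$\log(\|R\|^2+\eta^2)+\sum_j\omega_j\log Q_k(j,j).$$

The sum has expectation $\varphi_k$. By (21),

$$E\log Z_{k+1}-E\log Z_k\ge E\log(\|R\|^2+\eta^2)+\varphi_k-\varphi_{k+1}-o(1).$$

Sum over $\lceil tn\rceil\le k<\lceil t'n\rceil$ and divide by $n$. The terms $\varphi_k$ telescope. The second moment bounds allow passage to the limit, and we obtain

$$t'\int\log(s^2+\eta^2)\,d\nu^T_{t',z}-t\int\log(s^2+\eta^2)\,d\nu^T_{t,z}\ge(t'-t)E\log V_t^T.$$

Let $\eta\to0$, and then average over $|z|=\rho:=\max(r_t,r_{t'})$. This gives

$$2t'\Lambda_{t'}^T(\rho)-2t\Lambda_t^T(\rho)\ge(t'-t)E\log V_t^T.$$

By Lemma 8 and (5), the left side tends to $2(t'-t)\log\rho$ as $T\to\infty$. $\square$

*Proof of Theorem 3.* Theorem 1 shows that (c) implies (a), with $b_n=\sigma a_n$. Clearly (a) implies (b). To show that (b) implies (c), we derive a contradiction from the assumptions made after Lemma 7.

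We first check that Lemma 6 applies to $A_k^T$ for all large finite $T$, with $\varepsilon$ independent of $t$ and $T$. Consider the event that a given row of $X_k/a$ has exactly one entry of modulus above one, that this modulus is at most $T$, and that the squared moduli of the other entries sum to at most one. As in (20), its probability is at least

$$\tfrac34k\big(G(a)-G(Ta)\big)\to\tfrac34t\big(p(1)-p(T)\big).$$

The limit is at least $p(1)/4$ for large $T$. On this event, the corresponding row $R$ of $A_k^T$ satisfies $\|R\|\ge1$ and $\|y\|_\infty^2\ge1/2$. So (11) holds with $\varepsilon=p(1)/5$. Moreover, $E\|R\|_1/\sqrt k\to0$ by Lemma 1(c), while $\|R\|$ is bounded away from zero in probability by (16). Thus $\|y\|_1/\sqrt k\to0$ in probability.

By (12), (17) and the monotonicity of $V_t^T$ in $T$,

$$2\Lambda_t^T(\rho)\le m_t+2E\log\Big(1+\sqrt{\rho/V_t^1}\Big)+\int_0^1\log(u+3\sqrt\rho)\,du-g.$$

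Let $T\to\infty$, and then $\rho\to0$. Lemma 8, (5) and (16) give $2\log r_t-1\le m_t-1-g$, that is,

$$2\log r_t\le m_t-g\qquad\text{for every } t. \tag{23}$$

By Lemma 9, $m_t$ is finite for $t<1$. Combining Lemma 9 with (23) and the monotonicity of $m_t$, we obtain

$$m_t\le2\log\max(r_t,r_{t'})\le m_{t'}-g$$

for all rationals $1/2\le t<t'<1$. Dividing $[1/2,3/4]$ into $N$ equal parts gives $m_{3/4}-m_{1/2}\ge Ng$ for every $N$. This is impossible, so **(B)** holds.

Finally, Theorem 1 and (b) can hold together only if $b_n/a_n\to\sigma$. $\square$

*Proof of Corollary 1.* By Theorems 1 and 3, the convergence holds exactly when **(B)** holds and $\sigma^2a_n^2/n\to1$. Under **(B)**, we have $a_n^2/n\sim\ell(a_n)$. Hence $\sigma^2a_n^2/n$ tends to $\operatorname{Var}\xi$, whether this is finite or infinite. $\square$
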